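\documentclass[11pt, onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{defn}{Definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{note}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bx}{\mathrm{box}}

\begin{document}

\title{Oblivious-Transfer Complexity Beyond the Input Length}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we show that secure two-party computation can require more oblivious transfers (OTs) than the two parties together have input bits. For deterministic functions with two $n$-bit inputs and at most $n$ output bits, the lower bounds known so far stop at $n$. We prove that almost every Boolean function requires more than $3n$ OTs. For multiplication in a field of $n$-bit elements, with the product additively shared and with vanishing error, we show that $(2.93-o(1))n$ OTs are required. Even when arbitrarily many products are computed together, each one costs at least $2.409(n-1)$ OTs. This last bound comes from a new quantity that communication cannot increase, defined through the entropy of four-cycles. We also show that for $q\geq 2k-2$, a secure product in $\F_{q^k}$ costs exactly $2k-1$ secure products in $\F_q$. All the bounds hold for statistical security against semi-honest parties, with no limit on communication, rounds, randomness or computation. Whether some function requires a superlinear number of OTs remains open.
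\end{abstract}

\section{Introduction}\label{sec:intro}

\subsection{Secure Computation from Oblivious Transfer}\label{sec:model}

In secure two-party computation, Alice holds $x\in\cX$, Bob holds $y\in\cY$, and they wish to evaluate $f(x,y)$ without disclosing their inputs. For most functions this is impossible with communication alone. It becomes possible for every function once the parties have access to oblivious transfer \cite{GMW,Kil}. The least number of one-out-of-two bit OTs that suffices is called the \emph{OT complexity} of $f$.

We work with the randomized form of this resource. A \emph{sample} of oblivious linear evaluation (OLE) over $\F_q$ gives Alice a share $(a,a')\in\F_q^2$ and Bob a share $(b,b')\in\F_q^2$, uniformly distributed subject to
\begin{equation}\label{eq:ole}
a'+b'=ab .
\end{equation}
A call to bit OT, in either direction and with adaptively chosen inputs, can be perfectly emulated using one sample with $q=2$ \cite{Bea95,WW06}. We will therefore refer to such a sample simply as an OT.

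A \emph{protocol} starts from $N$ independent samples $(P_i,Q_i)$. Alice holds $P=(P_1,\ldots,P_N)$, her input and private coins. Bob holds $Q=(Q_1,\ldots,Q_N)$, his input and private coins. They exchange messages, each a function of what its sender knows. The alphabets and the number of rounds are finite but otherwise arbitrary. We write $T$ for the transcript, and $A$ and $B$ for the complete views of Alice and Bob; both views include $T$. Let $f$ take values in a finite abelian group $G$. At the end, Alice outputs $u=u(A)\in G$ and Bob outputs $v=v(B)\in G$.

\begin{defn}\label{def:secure}
Let $x$ and $y$ be uniform and independent. A protocol for $f$ is \emph{$\varepsilon$-secure} if
\begin{enumerate}
\item $\Pr[u+v\neq f(x,y)]\leq\varepsilon$,
\item $(x,B)$ is within statistical distance $\varepsilon$ of a pair $(x,B^*)$ with $B^*$ independent of $x$, and
\item $(y,A)$ is within statistical distance $\varepsilon$ of a pair $(y,A^*)$ with $A^*$ independent of $y$.
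\end{enumerate}
When $G=\F_2$, the protocol is \emph{weakly $\varepsilon$-secure} if these conditions hold with $B^*$ allowed to be any randomized function of $(y,f(x,y))$, and $A^*$ any randomized function of $(x,f(x,y))$.
\end{defn}

The usual semi-honest definition for computing random additive shares of $f(x,y)$ implies $\varepsilon$-security. Weak security also covers the case where one party or both are to learn a Boolean value $f(x,y)$: a party that learns it outputs it, and the other party outputs $0$.

\subsection{The Classical Entropy Bounds}

Lower bounds on the number of OTs go back to Beaver \cite{Bea96} and to Dodis and Micali \cite{DM}, who studied reductions between variants of OT; see also \cite{KKK}. General functions were treated in \cite{BM}, where exponential bounds are proved for deterministic protocols, and bounds of at most the input length for randomized ones. In \cite{WW08}, three entropic quantities are shown to be \emph{monotones}, meaning that no protocol can increase them. The resulting bounds were extended to statistical security in \cite{WinWul}, and single-shot bounds based on hypothesis testing appear in \cite{TW}. In \cite{PP}, the three monotones are identified as the intercepts of a three-dimensional \emph{region of tension}.

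For a function with $n$-bit inputs and at most $n$ output bits, each of the three monotones yields a bound of at most $n$. A different approach, through zero-communication reductions, is developed in \cite{NPP}. It recovers the bounds of \cite{BM} and leaves their improvement to a conjecture. In \cite{GNP}, this approach gives a bound that does not depend on the input length, but for a randomized task and under perfect security. To our knowledge, no bound exceeding $n$ has been published for any deterministic function of the above sizes, explicit or not. This raises the question of whether OT complexity can exceed the input length at all.

\subsection{Existing Protocols}

A Boolean circuit can be evaluated using two OTs per AND gate \cite{GMW}. A superlinear lower bound for an explicit function would therefore be a superlinear circuit lower bound. For random functions there is no such obstacle, but the counting argument used for circuits fails, because a protocol with few OTs may have an arbitrarily long description. Indeed, OT complexity can be far smaller than circuit size. In \cite{BIKK}, every Boolean function is computed using $\tilde O(2^{2n/3})$ OTs. Recently, Ball, Podolskii and Prior \cite{BPP} constructed decomposable randomized encodings of size $2^{O(\log^2 n)}$ for all functions. Delivering such an encoding through OT gives the same bound on OT complexity.

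\subsection{Bilinear Algorithms}

Secure multiplication in a large field is the basic step of arithmetic secure computation. A bilinear algorithm that multiplies in $\F_{q^k}$ using $N$ products over $\F_q$ yields a protocol that uses $N$ samples. Such algorithms need $N\geq 2k-1$ \cite{Win}. For $q=2$ they need $N\geq(3.52-o(1))k$ \cite{BD}, and $O(k)$ products suffice \cite{CC}. The proofs of these lower bounds use linearity, and they do not apply to general protocols.

\subsection{Results}

We first answer the question raised above. Almost every function $f:\{0,1\}^n\times\{0,1\}^n\to\{0,1\}$ requires more than $3n$ OTs, even with error $1/25$ (Theorem~\ref{thm:boolean}). The proof publishes some side information about each OT, which weakens the correlation between the parties while revealing only part of their inputs. From what remains of the protocol, we extract a vector that has a short description and is too well correlated with the truth table of $f$.

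We next turn to an explicit function. Using different side information, we show that multiplication in a field of $n$-bit elements requires $(2.93-o(1))n$ OTs (Theorem~\ref{thm:field}).

These two bounds concern a single evaluation. For many evaluations, we construct a new monotone and deduce an amortized bound of $2.409(n-1)$ OTs per product (Theorem~\ref{thm:amortized} and Corollary~\ref{cor:amortized}).

Finally, we show that the bound $2k-1$ of \cite{Win} holds for all secure protocols. This determines the cost of a product in $\F_{q^k}$ exactly when $q\geq 2k-2$ (Theorem~\ref{thm:exact}).

\subsection{Comparison of Bounds}

Table~\ref{tab:bounds} lists the bounds in the limit of vanishing error. Only the last one is known to be tight.

\begin{table}[ht]
\centering
\caption{Lower bounds on the number of samples.}\label{tab:bounds}
\begin{tabular}{|l|c|c|c|}\hline
Task & Resource & Earlier bound & This paper\\ \hline
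Almost every Boolean function & OT & $n$ & $3n$\\
One product, $n$-bit field & OT & $n$ & $(2.93-o(1))n$\\
Per product, $n$-bit field, amortized & OT & $n$ & $2.409(n-1)$\\
One product in $\F_{q^k}$ & OLE over $\F_q$ & $k$ & $2k-1$\\ \hline
\end{tabular}
\end{table}

\section{Construction of the Side Information}\label{sec:side}

In this section, we take $q=2$ and attach a random variable $W$ to an execution of a protocol. It is used only in the analysis. Throughout the paper, logarithms are to base $2$ and $h$ is the binary entropy function. We use $\mu$ for all probability mass functions in the actual execution, so that $\mu(x|B)$, for instance, is the posterior probability of Alice's input given Bob's view.

\subsection{Patterns}

Join a share of Alice to a share of Bob whenever \eqref{eq:ole} holds. The resulting bipartite graph is a cycle of length eight, and an OT is a uniformly random edge of this cycle. A \emph{pattern} is a probability distribution $p$ on the eight edges. If $(\bar P_1,\bar Q_1)$ has distribution $p$, the parameters of the pattern are
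\begin{equation}\label{eq:params}
R_A=1-H(\bar P_1|\bar Q_1),\qquad R_B=1-H(\bar Q_1|\bar P_1),\qquad J=I(\bar P_1;\bar Q_1).
\end{equation}

\subsection{Relabelling the Samples}

For $w=(c,d,e)\in\F_2^3$, consider the two bijections
\[
(a,a')\mapsto(a+c,\ a'+da+e),\qquad (b,b')\mapsto(b+d,\ b'+cb+cd+e).
\]
Together they preserve \eqref{eq:ole}, and so they permute the edges. An edge is determined by $(a,b,a')$. Hence, for any two edges, exactly one $w$ takes the first to the second.

Draw edges $(\bar P_i,\bar Q_i)$, $1\leq i\leq N$, from $p$, independently of each other and of the execution. Let $W_i$ be the triple that takes $(P_i,Q_i)$ to $(\bar P_i,\bar Q_i)$, and put $W=(W_1,\ldots,W_N)$. Since $(P_i,Q_i)$ is uniform, $W$ is uniform and independent of $(\bar P,\bar Q)$. Given $W$, the shares $P$ and $\bar P$ determine each other, as do $Q$ and $\bar Q$. Thus, conditioned on $W$, the parties are running a protocol on $N$ independent samples from $p$.

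We have $\mu(W|A,B)=\mu(W|P,Q)=\prod_i p(\bar P_i,\bar Q_i)$. Averaging over the two neighbours of each $Q_i$ gives $\mu(W|Q)=\prod_i p(\bar Q_i)/2$, and therefore
\begin{equation}\label{eq:density}
\frac{\mu(W|P,Q)}{\mu(W|Q)}=\prod_{i=1}^N 2\,p(\bar P_i|\bar Q_i).
\end{equation}
In particular $I(W;P|Q)=NR_A$, and in the same way $I(W;Q|P)=NR_B$. In the language of \cite{PP}, the parameters \eqref{eq:params} form a point in the region of tension of OT.

\subsection{Effect of the Side Information}

\subsubsection{Entropies}

We begin with two standard estimates.

\begin{lem}\label{lem:privacy}
For any $q$, an $\varepsilon$-secure protocol satisfies $H(x|B)\geq(1-\varepsilon)\log|\cX|-1$ and $H(y|A)\geq(1-\varepsilon)\log|\cY|-1$.
\end{lem}

\begin{proof}
Couple $(x,B)$ with a copy $(x^*,B^*)$ of the ideal pair so that they differ with probability at most $\varepsilon$. Let $D$ indicate whether they differ. Then
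\[
\log|\cX|=H(x^*|B^*)\leq 1+H(x^*|B^*,D)\leq 1+H(x|B,D)+\varepsilon\log|\cX|.
\]
This gives the first bound, and the second is symmetric.
\end{proof}

\begin{lem}\label{lem:entropy}
Every protocol satisfies $I(A;B|T,W)\leq NJ$ and $I(y;W|A)\leq NR_B$.
\end{lem}

\begin{proof}
Before the first message, the mutual information between the views, given $W$, equals $NJ$. Each message is a function of one of the views, so conditioning on it cannot increase this quantity. For the second bound,
\[
I(y;W|A)\leq H(W|A)-H(W|A,B)\leq H(W|P)-H(W|P,Q)=NR_B.\qedhere
\]
\end{proof}

\subsubsection{Posterior probabilities}

We will also need a bound that holds with high probability. If $\nu$ is any conditional mass function and $n>0$, then Markov's inequality gives, for any random variables $Y$ and $Y'$,
\begin{equation}\label{eq:markov}
\Pr\big[\nu(Y|Y')>n\,\mu(Y|Y')\big]\leq 1/n .
\end{equation}
From now on, the pattern is fixed as $n\to\infty$, and the terms $o(\cdot)$ do not depend on the function or on the protocol.

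\begin{lem}\label{lem:posterior}
Let $n=\log|\cX|=\log|\cY|$ and $N\leq3n$. Suppose that the protocol is $\varepsilon$-secure or weakly $\varepsilon$-secure, and let $Y_1,Y_2$ be functions of $(B,W)$. Then with probability at least $1-2\varepsilon-o(1)$,
\[
\max\{\mu(x|Y_1),\ \mu(x|Y_2)\}\leq 2^{-n+NR_A+o(n)} .
\]
The same holds for $y$ and functions of $(A,W)$, with $R_B$ in place of $R_A$.
\end{lem}

\begin{proof}
There is a distribution $\sigma$ such that the mass function of the ideal pair $(x,B^*)$ is everywhere at most $2^{1-n}\sigma(\cdot)$. In the secure case, take the law of $B^*$. In the weakly secure case, take the law of $B^*$ when $f(x,y)$ is replaced by an independent uniform bit. The set on which $\mu(x,B)$ exceeds twice the ideal mass has probability at most $2\varepsilon$. Now write
\[
\mu(x|B,W)=\frac{\mu(x,B)}{\sigma(B)}\cdot\frac{\mu(W|x,B)}{\mu(W|A,B)}\cdot\frac{\mu(W|P,Q)}{\mu(W|Q)}\cdot\frac{\sigma(B)\,\mu(W|Q)}{\mu(B,W)} .
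\]
Outside that set, $\sigma(B)>0$ and the first factor is at most $2^{2-n}$. By \eqref{eq:markov}, the second and fourth factors are both at most $n$, except with probability $2/n$. By \eqref{eq:density}, the logarithm of the third factor is a sum of $N$ independent bounded variables of mean $R_A$. By Chebyshev's inequality, it is at most $NR_A+n^{2/3}$ with probability $1-o(1)$. Finally, \eqref{eq:markov} shows that $\mu(x|Y_j)\leq n\,\mu(x|B,W)$ for $j=1,2$, except with probability $2/n$.
\end{proof}

\section{Lower Bound for Almost All Boolean Functions}\label{sec:boolean}

In this section, we prove the following theorem.

\begin{thm}\label{thm:boolean}
Let $n$ be sufficiently large. For all but a fraction $\exp(-2^{0.72n})$ of the functions $f:\{0,1\}^n\times\{0,1\}^n\to\{0,1\}$, every weakly $\frac1{25}$-secure protocol for $f$ uses more than $3n$ OTs.
\end{thm}

Unused samples can be added to a protocol, so it is enough to rule out $N=3n$.

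\subsection{Choice of the Pattern}

Let $p$ give the weights
\begin{equation}\label{eq:pattern}
\tfrac1{33}\,(1,\ 8,\ 15,\ 8,\ 1)
\end{equation}
to five consecutive edges of the cycle. Its parameters satisfy (see the appendix)
\[
R:=R_A=R_B<0.2131,\qquad J<0.2402 .
\]
The only property of these numbers that we need is
\begin{equation}\label{eq:gap}
3J\ <\ 0.721\ <\ 2(1-3R).
\end{equation}
We set $K=\lceil2^{0.721n}\rceil$ and
\[
\rho_0(\bar P,\bar Q)=\prod_{i=1}^N\frac{p(\bar P_i,\bar Q_i)}{p(\bar P_i)\,p(\bar Q_i)},
\]
where $p$ vanishes on non-edges, and a fraction with zero numerator is read as zero.

\subsection{A Small Family of Test Vectors}

A \emph{label} consists of a list of $N$ shares, an $n$-bit input, an output bit, and a weight from the set $\{0\}\cup\{2^j: j\in\mathbb{Z},\ |j|\leq n\}$. For large $n$, the number of labels is $4^{3n}\cdot2^{n}\cdot2\cdot(2n+2)\leq2^{8n}$. Given $K$ labels $(\bar P^{(i)},x_i,u_i,s_i)$ for Alice and $K$ labels $(\bar Q^{(j)},y_j,v_j,t_j)$ for Bob, define a \emph{test vector} $c\in\mathbb{R}^{\cX\times\cY}$ by
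\begin{equation}\label{eq:test}
c(x,y)=\sum_{i,j\,:\,x_i=x,\ y_j=y}\rho_0\big(\bar P^{(i)},\bar Q^{(j)}\big)\,s_i\,t_j\,(-1)^{u_i+v_j}.
\end{equation}
The family $\cC$ of test vectors depends only on $n$, and $|\cC|\leq2^{16nK}$. Let $\chi_f$ denote the vector with entries $(-1)^{f(x,y)}$.

\begin{lem}\label{lem:count}
For all but a fraction $e^{-nK}$ of the functions $f$, the following holds. Whenever $c'+c''$ is a nonnegative multiple of a test vector,
\begin{equation}\label{eq:count}
\langle c'+c'',\chi_f\rangle\ \leq\ \|c'\|_1+5\sqrt{nK}\,\|c''\|_2 .
\end{equation}
\end{lem}

\begin{proof}
By homogeneity, we may assume that $c'+c''\in\cC$. For each $c\in\cC$, fix a decomposition $c=c'+c''$ that minimizes the right-hand side. This choice does not depend on $f$. We always have $\langle c',\chi_f\rangle\leq\|c'\|_1$. For uniformly random $f$, Hoeffding's inequality shows that $\langle c'',\chi_f\rangle>5\sqrt{nK}\,\|c''\|_2$ with probability at most $e^{-12.5nK}$. Since $16\ln2<11.5$, a union bound over $\cC$ completes the proof.
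\end{proof}

We now fix a function $f$ satisfying \eqref{eq:count}, and suppose that it has a weakly $\varepsilon$-secure protocol with $N=3n$. We will show that $\varepsilon\geq\frac1{21}-o(1)$.

\subsection{Factorizing the Protocol}

Let
\[
Z=(T,W),\qquad \alpha=(\bar P,x,u),\qquad \beta=(\bar Q,y,v).
\]
Note that $(Z,\alpha)$ is a function of $(A,W)$, and $(Z,\beta)$ is a function of $(B,W)$.

As in \cite{TW}, we compare the execution with one that starts from independent shares. In this second experiment, $W$ is uniform, $\bar P$ and $\bar Q$ are drawn independently from their marginal laws, and the parties run the protocol on the shares obtained by undoing $W$. (The message and output functions are extended arbitrarily to views that never occur in the actual execution.) Let $\nu$ denote the mass functions of this experiment. The two experiments differ only in the law of $(\bar P,\bar Q)$, so
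\[
\mu(Z,\alpha,\beta)=\rho_0(\bar P,\bar Q)\,\nu(Z,\alpha,\beta).
\]
Under $\nu$, the parties start out independent given $W$, and hence remain independent given $(T,W)$. Thus $\nu(\alpha,\beta|Z)=\nu(\alpha|Z)\,\nu(\beta|Z)$. It follows that whenever $\mu(Z)\mu(\alpha|Z)\mu(\beta|Z)>0$,
\begin{equation}\label{eq:factor}
\rho:=\frac{\mu(\alpha,\beta|Z)}{\mu(\alpha|Z)\,\mu(\beta|Z)}=\kappa\,\rho_0(\bar P,\bar Q)\,s\,t,
\end{equation}
where
\[
\kappa=\frac{\nu(Z)}{\mu(Z)},\qquad s=\frac{\nu(\alpha|Z)}{\mu(\alpha|Z)},\qquad t=\frac{\nu(\beta|Z)}{\mu(\beta|Z)} .
\]

\subsubsection{Size of the factors}

By \eqref{eq:markov}, each of $\kappa$, $s$, $t$ and $1/\rho$ is at most $n$ with probability $1-o(1)$ under $\mu$. By Chebyshev's inequality, $\rho_0\leq2^{NJ+n^{2/3}}$ with probability $1-o(1)$. Put
\[
L=n^3\,2^{NJ+n^{2/3}}=2^{3Jn+o(n)} .
\]
When these five bounds hold, \eqref{eq:factor} gives $\rho\leq L$ and $s,t\geq1/L$. So with probability $1-o(1)$,
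\begin{equation}\label{eq:range}
\rho\leq L\qquad\text{and}\qquad s,t\in[2^{-n},2^{n}].
\end{equation}

\subsubsection{Regular triples}

Apply Lemma~\ref{lem:posterior} to $x$ with the functions $(\beta,Z)$ and $(y,Z)$, and to $y$ with the functions $(\alpha,Z)$ and $Z$. We obtain a number $\delta=2^{-(1-3R)n+o(n)}$ such that
\begin{equation}\label{eq:regular}
\mu(x|\beta,Z),\quad\mu(x|y,Z),\quad\mu(y|\alpha,Z),\quad\mu(y|Z)\ \leq\ \delta
\end{equation}
with probability at least $1-4\varepsilon-o(1)$. We call $(Z,\alpha,\beta)$ \emph{regular} if it satisfies \eqref{eq:range} and \eqref{eq:regular}. Under $\mu$, irregular triples have total probability at most $4\varepsilon+o(1)$.

\subsection{Sampling a Test Vector}

Let $\hat s$ be $s$ rounded up to a power of two if $s\in[2^{-n},2^n]$, and let $\hat s=0$ otherwise. Define $\hat t$ in the same way, and put $\omega=\kappa\rho_0\hat s\hat t$. By \eqref{eq:factor}, we always have $0\leq\omega\leq4\rho$, and $\omega\geq\rho$ when \eqref{eq:range} holds.

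Draw $Z$ from $\mu$. Given $Z$, draw $\alpha_1,\ldots,\alpha_K$ from $\mu(\alpha|Z)$ and $\beta_1,\ldots,\beta_K$ from $\mu(\beta|Z)$, all independently. Write $\rho_{ij}$ and $\omega_{ij}$ for the values of $\rho$ and $\omega$ at $(Z,\alpha_i,\beta_j)$, and define
\begin{equation}\label{eq:sampled}
c(x,y)=\frac1{K^2}\sum_{i,j\,:\,x_i=x,\ y_j=y}\omega_{ij}\,(-1)^{u_i+v_j}.
\end{equation}
For fixed $Z$, the weight $\hat s$ depends only on $\alpha_i$, and $\hat t$ only on $\beta_j$. Hence $c$ is $\kappa/K^2$ times a test vector. Split it as $c=c'+c''$, where $c''$ collects the terms of \eqref{eq:sampled} for which $(Z,\alpha_i,\beta_j)$ is regular. By the definition of $\rho$, every function $g$ satisfies
\begin{equation}\label{eq:transfer}
\E\big[\rho_{ij}\,g(Z,\alpha_i,\beta_j)\big]=\E_\mu\big[g(Z,\alpha,\beta)\big].
\end{equation}
We use this identity to estimate the three terms of \eqref{eq:count}.

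\subsubsection{The inner product}

The pair $(i,j)$ contributes $\omega_{ij}/K^2$ to $\langle c,\chi_f\rangle$ if $u_i+v_j=f(x_i,y_j)$, and $-\omega_{ij}/K^2$ otherwise. By \eqref{eq:transfer}, \eqref{eq:range} and the correctness of the protocol,
\begin{equation}\label{eq:inner}
\E\langle c,\chi_f\rangle\ \geq\ \big(1-\varepsilon-o(1)\big)-4\varepsilon .
\end{equation}

\subsubsection{The irregular part}

Since $\omega\leq4\rho$, identity \eqref{eq:transfer} gives
\begin{equation}\label{eq:l1}
\E\|c'\|_1\ \leq\ 16\varepsilon+o(1).
\end{equation}

\subsubsection{The regular part}

Expanding the square, we have
\[
\E\|c''\|_2^2\ \leq\ \frac{16}{K^4}\sum_{i,j,i',j'}\E\Big[\rho_{ij}\,\mathbf 1\{(Z,\alpha_i,\beta_j)\text{ is regular}\}\ \rho_{i'j'}\,\mathbf 1\{x_{i'}=x_i,\ y_{j'}=y_j\}\Big].
\]
In each term, condition on a regular triple $(Z,\alpha_i,\beta_j)$ and consider the conditional expectation of $\rho_{i'j'}\mathbf 1\{x_{i'}=x_i,\ y_{j'}=y_j\}$. There are four cases.
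\begin{itemize}
\item If $i'=i$ and $j'=j$, it equals $\rho_{ij}\leq L$.
\item If $i'=i$ and $j'\neq j$, it equals $\mu(y_j|\alpha_i,Z)\leq\delta$.
\item If $i'\neq i$ and $j'=j$, it equals $\mu(x_i|\beta_j,Z)\leq\delta$.
\item If $i'\neq i$ and $j'\neq j$, it equals $\mu(x_i,y_j|Z)=\mu(x_i|y_j,Z)\,\mu(y_j|Z)\leq\delta^2$.
\end{itemize}
These cases contain at most $K^2$, $K^3$, $K^3$ and $K^4$ terms respectively, and $\E\rho_{ij}=1$. Therefore
\begin{equation}\label{eq:l2}
25nK\ \E\|c''\|_2^2\ \leq\ 400\,n\Big(\frac LK+2\delta+K\delta^2\Big)=o(1),
\end{equation}
since by \eqref{eq:gap} each of the three terms in parentheses is exponentially small in $n$.

\begin{proof}[Proof of Theorem~\ref{thm:boolean}]
Inequality \eqref{eq:count} holds for every outcome of the sampling. Take expectations, and use \eqref{eq:inner}, \eqref{eq:l1} and \eqref{eq:l2} together with $\E\|c''\|_2\leq(\E\|c''\|_2^2)^{1/2}$. This gives $1-5\varepsilon\leq16\varepsilon+o(1)$, which is false for $\varepsilon=1/25$ and large $n$. The functions excluded by Lemma~\ref{lem:count} form a fraction at most $e^{-nK}\leq\exp(-2^{0.72n})$.
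\end{proof}

\subsection{Some Remarks on the Proof}

\begin{note}
The idea of showing that a random function has no cheap secure protocol, by counting small substructures of the protocol, was used for private simultaneous messages in \cite{FKN,AHMS}. There the communication is bounded. Here it is not, and \eqref{eq:factor} is what makes counting possible: however long the transcript is, it enters a test vector only through the choice of labels. The splitting into an $\ell_1$ part and an $\ell_2$ part is the standard one for Rademacher sums \cite{MS}.
\end{note}

\section{Lower Bound for Field Multiplication}\label{sec:field}

We now take $\cX=\cY=G=\F$, a finite field of any characteristic, and $f(x,y)=xy$. In place of counting, we use the fact that two distinct lines meet in at most one point.

\begin{thm}\label{thm:field}
Let $n=\log|\F|$. Every $\varepsilon$-secure protocol for multiplication in $\F$ uses at least $2.93\,(1-5\varepsilon-o(1))\,n$ OTs.
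\end{thm}

\begin{proof}
We may assume that $N\leq2.93n$. Let $\theta=0.1705$. Take a path of four edges in the cycle whose endpoints are shares of Alice, and let $p$ give these edges the weights
\[
\tfrac12\,(\theta,\ 1-\theta,\ 1-\theta,\ \theta).
\]
Bob's share is then a uniform choice between two vertices. Alice's share determines it with probability $\theta$, and otherwise says nothing about it. Thus
\[
R_A=1-h(\theta)<0.3412,\qquad R_B=J=\theta .
\]

Let $A'$ be drawn from the conditional law of $A$ given $(B,W)$, independently of $A$, and let $x',u'$ be the input and output in $A'$. The triple $(A',B,W)$ has the same law as $(A,B,W)$. Since $NR_A<0.9998n$, Lemma~\ref{lem:posterior} gives
\[
\Pr[x'=x]=\E\,\mu(x|B,W)\leq2\varepsilon+o(1).
\]
Hence, with probability at least $1-4\varepsilon-o(1)$, we have $u+v=xy$, $u'+v=x'y$ and $x\neq x'$. In that case $y=(u-u')/(x-x')$. By Fano's inequality,
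\[
H(y|A,A')\leq(4\varepsilon+o(1))\,n .
\]
On the other hand, Lemmas~\ref{lem:privacy} and~\ref{lem:entropy} give $H(y|A,W)\geq(1-\varepsilon)n-1-N\theta$. Using Lemma~\ref{lem:entropy} once more, and then the independence of $A$ and $A'$ given $(B,W)$,
\begin{align*}
N\theta\ \geq\ I(A';B|T,W)&=I(A';A,B|T,W)\\
&\geq I(A';y|A,W)\ \geq\ (1-5\varepsilon-o(1))\,n-N\theta .
\end{align*}
The theorem follows, since $1/(2\theta)>2.93$.
\end{proof}

\begin{note}
A bilinear algorithm for $\F_{2^n}$ gives a binary linear code of length $N$, dimension $n$ and distance at least $n$; this is the basis of \cite{BD}. Our constant comes from the equation $1-h(\theta)=2\theta$, which is the sphere-packing bound for such a code. Arbitrary protocols thus obey the sphere-packing bound. We do not know whether they obey the stronger coding bound that leads to $3.52$.
\end{note}

\section{Construction of a Monotone for Amortized Bounds}\label{sec:amortized}

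The proof of Theorem~\ref{thm:field} uses the fact that any leftover uncertainty about $x$ is enough to determine all of $y$. This fails when many products are computed together, because the side information could reveal some inputs completely and leave the others hidden. In this section, we give a different argument that applies to any number of instances. Here $q$ is arbitrary.

\subsection{Squares}

A \emph{square} for a pair of finite random variables $(A,B)$ is a quadruple $(A_0,A_1,B_0,B_1)$ in which each of the four pairs $(A_i,B_j)$ has the law of $(A,B)$. We define
\begin{equation}\label{eq:lambda}
\Lambda(A;B)=H(A,B)+H(A|B)+H(B|A)-\max H(A_0,A_1,B_0,B_1),
\end{equation}
where the maximum is over all squares. Two properties are immediate. If $A$ and $B$ are independent, then four independent variables form a square, and so $\Lambda(A;B)\leq0$. Also, squares for independent pairs can be placed side by side, and so $\Lambda$ is subadditive over independent pairs.

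\subsection{Properties of $\Lambda$}

\subsubsection{Value on a sample}

Put $\lambda_q=\log\frac{q^2}{2q-1}$, so that $\lambda_2=\log\frac43$.

\begin{lem}\label{lem:sample}
A sample of OLE over $\F_q$ satisfies $\Lambda\leq\lambda_q$.
\end{lem}

\begin{proof}
Let $((a,a'),(b,b'))$ be a sample. Independently, let $(c,d)$ be uniform among the $2q-1$ solutions of $cd=0$. Give Alice the two shares $(a,a')$ and $(a+c,\ a'+cb)$, and give Bob the two shares $(b,b')$ and $(b+d,\ b'+ad)$. Since $cd=0$, all four pairs satisfy \eqref{eq:ole}. For fixed $(c,d)$, each pair is a bijective function of the sample, and is therefore uniform. This square has entropy $3\log q+\log(2q-1)$, while the first three terms of \eqref{eq:lambda} add up to $5\log q$.
\end{proof}

\subsubsection{Communication}

The next proof takes a conditionally independent copy, as in \cite{ZY}. It is an entropic form of the reflection argument used for graph norms \cite{CL}.

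\begin{lem}\label{lem:message}
If $M$ is a function of $A$, then $\Lambda(A;(B,M))\leq\Lambda(A;B)$.
\end{lem}

\begin{proof}
Replacing $B$ by $(B,M)$ lowers the sum of the first three terms of \eqref{eq:lambda} by exactly $H(M|B)$. It remains to show that the maximum falls by no more than this.

Take a square for $(A,B)$ of maximum entropy $S$. After exchanging $A_0$ and $A_1$ if necessary,
\[
S\leq H(B_0,B_1)+2H(A_0|B_0,B_1).
\]
Let $M_0=M(A_0)$. Draw $A_0'$ from the conditional law of $A_0$ given $(B_0,B_1,M_0)$, independently of $A_0$. Then $M(A_0')=M_0$, and $(A_0',B_0,B_1)$ has the law of $(A_0,B_0,B_1)$. Hence $(A_0,A_0',(B_0,M_0),(B_1,M_0))$ is a square for $(A,(B,M))$. Its entropy is
\[
H(B_0,B_1)+2H(A_0|B_0,B_1)-H(M_0|B_0,B_1)\ \geq\ S-H(M|B).\qedhere
\]
\end{proof}

The same holds for messages sent by Bob. The inputs and coins of the two parties are independent, so Lemmas~\ref{lem:sample} and~\ref{lem:message} show that the final views of any protocol satisfy
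\begin{equation}\label{eq:upper}
\Lambda(A;B)\leq N\lambda_q .
\end{equation}

\subsection{The Amortized Bound}

For $f:\cX\times\cY\to G$, let $\bx(f)$ be the probability that uniform and independent $x_0,x_1,y_0,y_1$ satisfy
\begin{equation}\label{eq:box}
f(x_0,y_0)-f(x_0,y_1)-f(x_1,y_0)+f(x_1,y_1)=0 .
\end{equation}

\begin{thm}\label{thm:amortized}
Let $\ell=\log(|\cX||\cY||G|)$. If $f$ has an $\varepsilon$-secure protocol that uses $N$ samples of OLE over $\F_q$, then
\[
N\lambda_q\ \geq\ \log\frac1{\bx(f)}-17\varepsilon\ell-3 .
\]
\end{thm}

\begin{proof}
Let Alice finish by sending a uniform element of $G$, which she adds to $u$ and Bob subtracts from $v$. This preserves $\varepsilon$-security and ensures that $H(x,y,u)=\ell$.

Take any square for the views $(A,B)$, and let $O$ be the list of the inputs and outputs $(x_i,u_i)$ and $(y_j,v_j)$ in its four components. By the chain rule,
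\[
H(A_0,A_1,B_0,B_1)\leq H(O)+H(A,B|x,y,u)+H(A|B,x)+H(B|A,y).
\]
Substituting this in \eqref{eq:lambda} for a square of maximum entropy, and applying Lemma~\ref{lem:privacy},
\begin{align*}
\Lambda(A;B)&\geq H(x,y,u)+H(x|B)+H(y|A)-H(O)\\
&\geq\log\big(|\cX|^2|\cY|^2|G|\big)-\varepsilon\ell-2-H(O).
\end{align*}
With probability at least $1-4\varepsilon$, all four equations $u_i+v_j=f(x_i,y_j)$ hold. They imply \eqref{eq:box}, and they determine $O$ from $(x_0,x_1,y_0,y_1,u_0)$. In this event, $O$ takes at most $|\cX|^2|\cY|^2|G|\,\bx(f)$ values. In any event, it takes at most $2^{4\ell}$ values. Thus
\[
H(O)\leq1+\log\big(|\cX|^2|\cY|^2|G|\,\bx(f)\big)+16\varepsilon\ell .
\]
Combining the last two displays with \eqref{eq:upper} proves the theorem.
\end{proof}

\begin{cor}\label{cor:amortized}
Let $n=\log|\F|$. If an $\varepsilon$-secure protocol computes $m$ independent products in $\F$ using $N$ OTs, then
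\[
\frac Nm\ \geq\ \frac{n-1-51\varepsilon n-3/m}{\log(4/3)} .
\]
As $m\to\infty$ and $\varepsilon\to0$, the right-hand side tends to a limit of at least $2.409(n-1)$.
\end{cor}

\begin{proof}
For one product, \eqref{eq:box} reads $(x_0-x_1)(y_0-y_1)=0$, which has probability less than $2^{1-n}$. For $m$ products, we therefore have $\bx(f)\leq2^{-m(n-1)}$ and $\ell=3mn$.
\end{proof}

\begin{note}
For a bilinear map over $\F_2$, the quantity $\log(1/\bx(f))$ is the analytic rank of \cite{GW}. In \cite{BHHKK}, it is shown that the tensor rank is at least the analytic rank divided by $\log(4/3)$. Theorem~\ref{thm:amortized} extends that inequality from bilinear algorithms to all secure protocols.
\end{note}

\section{On the Optimality of Interpolation}\label{sec:exact}

In this section, we show that when the base field is large enough, evaluation and interpolation is an optimal way to multiply securely in an extension field. The lower bound exposes some of the samples to Bob and the rest to Alice. A division of this kind is used in impossibility proofs for OT combiners and for leaky OT, as in \cite{IMSW}.

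\begin{thm}\label{thm:exact}
Let $k\geq2$ and $6\varepsilon<1-2/q+q^{-2k}$. Every $\varepsilon$-secure protocol for multiplication in $\F_{q^k}$ uses at least $2k-1$ samples of OLE over $\F_q$. If $q\geq2k-2$, then $2k-1$ samples suffice with $\varepsilon=0$.
\end{thm}

For $q\geq3$, the condition on the error holds whenever $\varepsilon\leq1/18$.

\begin{proof}
Suppose that $N=2k-2$ samples suffice, and let
\[
Z=(T,\ P_1,\ldots,P_{k-1},\ Q_k,\ldots,Q_{2k-2}).
\]
For a fixed transcript, the probability of a pair of views is the product of a function of $A$, a function of $B$, and the indicators of the $N$ relations \eqref{eq:ole}. Once $Z$ is fixed, each indicator depends on only one of the views. Hence $A$ and $B$ are independent given $Z$.

Let $g_A(Z)$ and $g_B(Z)$ be the largest conditional probabilities, given $Z$, of a value of $x$ and of a value of $y$. The variable $Z$ is determined by $B$ and the first coordinates of $P_1,\ldots,P_{k-1}$. So the best guess for $x$ from $Z$ lies in a list of at most $q^{k-1}$ values that depends only on $B$. Definition~\ref{def:secure} then gives $\E g_A\leq1/q+\varepsilon$. In the same way, $\E g_B\leq1/q+\varepsilon$.

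Given $Z$, draw two views $A_0,A_1$ of Alice and two views $B_0,B_1$ of Bob, all independently. Each pair $(A_i,B_j)$ has the law of $(A,B)$. If $x_0\neq x_1$ and $y_0\neq y_1$, then \eqref{eq:box} fails, and so one of the four pairs has incorrect outputs. Since $g_A,g_B\geq q^{-k}$,
\[
4\varepsilon\ \geq\ \E\big[(1-g_A)(1-g_B)\big]\ \geq\ 1-\frac2q-2\varepsilon+q^{-2k}.
\]
This contradicts the assumption on $\varepsilon$.

The matching protocol is the standard one. Regard $x$ and $y$ as polynomials over $\F_q$ of degree less than $k$. Their product is determined by its values at $2k-2$ points and its coefficient of degree $2k-2$. Hence
\[
xy=\sum_{i=1}^{2k-1}\phi_i(x)\,\phi_i(y)\,\gamma_i
\]
for certain $\F_q$-linear forms $\phi_i$ and constants $\gamma_i\in\F_{q^k}$. Using the $i$th sample, Alice sends $d_i=\phi_i(x)-a_i$ and Bob sends $e_i=\phi_i(y)-b_i$. Then
\[
\phi_i(x)\,\phi_i(y)=(a_i'+a_ie_i+d_ie_i)+(b_i'+d_ib_i),
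\]
where Alice knows the first bracket and Bob knows the second. They output the corresponding combinations of the $\gamma_i$. Since $a_i$ is uniform given $Q_i$, and $b_i$ is uniform given $P_i$, each view is independent of the other party's input.
\end{proof}

\appendix[Parameters of the Two Patterns]

The pattern \eqref{eq:pattern} is supported on a path with six vertices. In order along the path, these have probabilities $\frac1{33}(1,9,23,23,9,1)$. They belong alternately to Alice and Bob, so each marginal consists of the probabilities $\frac1{33}(1,9,23)$. To six decimal places,
\[
\log9=3.169925,\quad\log15=3.906891,\quad\log23=4.523562,\quad\log33=5.044394 .
\]
Hence, with error less than $2\cdot10^{-6}$,
\begin{align*}
H(\bar P_1,\bar Q_1)&=\log33-\tfrac1{33}\,(48+15\log15)=1.813989,\\
H(\bar P_1)=H(\bar Q_1)&=\log33-\tfrac1{33}\,(9\log9+23\log23)=1.027084 .
\end{align*}
It follows that
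\[
R=1-H(\bar P_1,\bar Q_1)+H(\bar Q_1)<0.2131,\qquad J=2H(\bar P_1)-H(\bar P_1,\bar Q_1)<0.2402 .
\]
Thus $3J<0.7206$ and $2(1-3R)>0.7214$, which proves \eqref{eq:gap}.

For the pattern of Section~\ref{sec:field}, we have $\ln0.1705=-1.769020$ and $\ln0.8295=-0.186932$ to six decimal places. These give $h(0.1705)>0.6588$, and so $R_A<0.3412$.

\end{document}
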